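\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Ah}{\mathcal{A}^{h}}
\newcommand{\sj}{\sum\nolimits_{j}}

\begin{document}

\title{Eigenvalues of a junction of rods and a plate.\\
A short justification of the self-adjoint extension model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a scalar spectral problem in a junction of a plate and several
stiff rods, all of thickness of order $h$. Bunoiu, Cardone and Nazarov proved
that its eigenvalues differ by $O(h^{1/2}|\ln h|^{3})$ from the positive
eigenvalues of a self-adjoint operator on the skeleton of the junction. We give
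a short self-contained proof of this theorem. If $M$ is the operator of
averaging over the cross-sections, then $M^{\ast}M$ is close in norm to the
solution operator of the spatial problem, $MM^{\ast}$ is close to that of the
model, and the two products have the same non-zero eigenvalues. The argument
improves the error to $O(h|\ln h|)$. For the reciprocals of the eigenvalues,
this bound is uniform in the eigenvalue number.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

The eigenvalues of a thin plate joined to thin rods depend on the thickness $h$
through $|\ln h|^{-1}$, so truncated asymptotic series approximate them poorly.
One remedy is to keep $\ln h$ inside the reduced problem, as a parameter of a
self-adjoint extension. The use of extensions for junctions was proposed by
Lions \cite{Lions} and developed by Nazarov, see \cite{Na04,Na15}. A related
planar model is studied in \cite{ChCl}.

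For rods and a plate, such a model was constructed by Bunoiu, Cardone and
Nazarov \cite{BCN2} on the basis of their analysis \cite{BCN1} of the Poisson
equation. Their main theorem \cite[Sect.~4.5]{BCN2} compares the eigenvalues
$\lambda^{n}(h)$ of the junction with the positive eigenvalues $\mu_{n}^{h}$ of
the model: for every $N$ there are positive $h(N)$ and $c(N)$ such that
\begin{equation}
|\lambda^{n}(h)-\mu_{n}^{h}|\leq c(N)\,h^{1/2}|\ln h|^{3},\qquad
n=1,\dots,N,\quad h\in(0,h(N)). \label{old}
\end{equation}
Their proof, the only one we know, builds approximate eigenfunctions from
matched expansions with boundary layers in a perforated layer and in a
semi-cylinder. It estimates the discrepancies by a weighted inequality from
\cite{BCN1} and applies the lemma on near eigenvalues. Two convergence theorems
and a count of multiplicities then show that the two spectra are numbered in
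the same way.

We derive (\ref{old}) from two operator estimates. Let $T$ and $K$ be the
solution operators of the spatial problem and of the model, and let $M$ send a
function of finite energy to its means over the cross-sections. We show that
\begin{equation}
\|T-M^{\ast}M\|\leq ch^{2},\qquad\|K-MM^{\ast}\|\leq ch|\ln h|. \label{two}
\end{equation}
The first estimate follows from the Poincar\'{e} inequality, and the second
from one explicit test function. Since $M^{\ast}M$ and $MM^{\ast}$ have the
same non-zero eigenvalues, the max-min principle gives
$|1/\lambda^{n}(h)-1/\mu_{n}^{h}|\leq ch|\ln h|$ for all $n$ at once. We need
no three-dimensional boundary layer, no weighted spaces and no limit passage.
Multiple eigenvalues and the negative eigenvalues of the model require no
separate treatment. The accuracy $O(h|\ln h|)$ and an extension to part of the
mid-frequency range were anticipated without proof in a footnote to
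\cite[Sect.~1.3]{BCN2}; both follow from (\ref{two}).

The tools are familiar. Averaging combined with the max-min principle is
standard for graph-like thin domains \cite{KuZe,ExPo}, and the same means as
ours appear in \cite[Sect.~4.2]{BCN2}. Eigenvalue estimates are deduced from
estimates of solution operators in \cite[Ch.~III]{OSY} and \cite{Post}; see
\cite{Hu} for a recent application to thin convex domains which is uniform in
the eigenvalue number. The logarithmic capacity potential is the classical
corrector near a small planar hole \cite{MNP} and is also used in
\cite{BCN1,BCN2}. Our contribution is the comparison (\ref{two}) and its
direct proof. No assertion of \cite{BCN1,BCN2} is used in the proofs.

\subsection{The spectral problem in the junction}

Let $\omega_{0},\omega_{1},\dots,\omega_{J}\subset\R^{2}$ be bounded domains
with smooth boundaries, let $P^{1},\dots,P^{J}$ be distinct points of
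$\omega_{0}$, and let $l_{j},\gamma_{j},\rho_{j}$ be positive numbers. The
index $j$ always runs over $1,\dots,J$. For $x=(y,z)\in\R^{2}\times\R$ put
\[
r_{j}=|y-P^{j}|,\qquad\eta^{j}=h^{-1}(y-P^{j}),\qquad
\omega_{j}^{h}=\{y:\eta^{j}\in\omega_{j}\},\qquad I_{j}=(0,l_{j}).
\]
The junction $\Xi(h)$ is the union of the plate
$\Omega_{0}=\omega_{0}\times(0,h)$ and the rods
$\Omega_{j}=\omega_{j}^{h}\times I_{j}$. The plate and the rods overlap in the
\emph{sockets} $\omega_{j}^{h}\times(0,h)$. The plate without the closed
sockets is denoted by $\Omega_{\bullet}$.

All functions are real, and $(\cdot,\cdot)_{D}$, $\|\cdot\|_{D}$ are the scalar
product and the norm in $L^{2}(D)$. Let $\HH$ consist of the functions in
$H^{1}(\Xi(h))$ that vanish on the ends $\omega_{j}^{h}\times\{l_{j}\}$. The
spectral problem is to find $\lambda$ and a non-zero $u\in\HH$ such that
\begin{equation}
a(u,w)=\lambda\,m(u,w)\qquad\forall w\in\HH, \label{P}
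\end{equation}
where
\begin{align*}
a(u,w)&=h^{-1}(\nabla u,\nabla w)_{\Omega_{\bullet}}
+h^{-2}\sj\gamma_{j}(\nabla u,\nabla w)_{\Omega_{j}},\\
m(u,w)&=h^{-1}(u,w)_{\Omega_{\bullet}}+h^{-2}\sj\rho_{j}(u,w)_{\Omega_{j}}.
\end{align*}
This is the problem to which (\ref{old}) refers (the case $\alpha=1$ in
\cite{BCN2}), with both forms divided by $h$. Its eigenvalues, counted with
multiplicity, are $0<\lambda^{1}(h)\leq\lambda^{2}(h)\leq\dots$

We take $a$ as the scalar product in $\HH$, so that $\|w\|_{\HH}^{2}=a(w,w)$.
The identity $a(Tu,w)=m(u,w)$ defines a compact self-adjoint operator $T$ in
$\HH$ with the eigenvalues $1/\lambda^{n}(h)$.

\subsection{The model on the hybrid domain}

The skeleton of the junction consists of $\omega_{0}$ and the intervals
$I_{j}$ attached at the points $P^{j}$. The model acts in the space
$\LL=L^{2}(\omega_{0})\times L^{2}(I_{1})\times\dots\times L^{2}(I_{J})$ with
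the scalar product
\[
(v,w)_{\LL}=(v_{0},w_{0})_{\omega_{0}}
+\sj\rho_{j}|\omega_{j}|(v_{j},w_{j})_{I_{j}},
\]
where $|\omega_{j}|$ is the area of $\omega_{j}$. Fix $R_{0}>0$ such that the
discs $\{r_{j}\leq2R_{0}\}$ are disjoint and lie in $\omega_{0}$. Let
$\chi_{j}$ be a smooth function supported in the $j$th disc and equal to one
for $r_{j}\leq R_{0}$, and put $\Phi_{j}=-(2\pi)^{-1}\ln r_{j}$.

The domain of the model operator $\Ah$ consists of the vectors
$v=(v_{0},\dots,v_{J})$ such that
\begin{equation}
\begin{gathered}
v_{0}=\widehat{v}_{0}+\sj b_{j}\chi_{j}\Phi_{j},\qquad b_{j}\in\R,\qquad
\widehat{v}_{0}\in H^{2}(\omega_{0}),\qquad
\partial_{\nu}\widehat{v}_{0}=0\ \text{on }\partial\omega_{0},\\
v_{j}\in H^{2}(I_{j}),\qquad v_{j}(l_{j})=0,
\end{gathered} \label{dom}
\end{equation}
and the following \emph{point conditions} hold:
\begin{align}
\gamma_{j}|\omega_{j}|v_{j}'(0)&=b_{j}, \label{flux}\\
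v_{j}(0)&=\widehat{v}_{0}(P^{j})+S_{j}^{h}b_{j},\qquad
S_{j}^{h}=-\frac{1}{2\pi}\bigl(\ln h+\ln c_{\log}(\omega_{j})\bigr).
\label{cont}
\end{align}
Here $c_{\log}(\omega_{j})$ is the logarithmic capacity of
$\overline{\omega}_{j}$, see (\ref{frost}).\footnote{In the arXiv version of
\cite[Sect.~3.2]{BCN2}, the formula defining $S^{h}$ also contains a second
expression, in which $\ln c_{\log}$ has the opposite sign. We follow the first
expression, which agrees with the matching relations derived there.} The
operator acts by
\[
\Ah v=(-\Delta v_{0},\,-\gamma_{1}\rho_{1}^{-1}v_{1}'',\dots,
-\gamma_{J}\rho_{J}^{-1}v_{J}''),
\]
the Laplacian being computed outside the points $P^{j}$. Written out, the
equation $\Ah v=\mu v$ is the differential problem with point conditions of
\cite{BCN2}, so both formulations of the model given there are covered.

Throughout the paper $h\in(0,h_{0}]$ with a sufficiently small $h_{0}\leq1/e$.
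The number $h_{0}$ and the constants $c$ depend only on the fixed data, and
not on $h$, $n$ or the functions involved.

\subsection{Outline of the paper}

In Section~\ref{s2} we invert $\Ah$. Section~\ref{s3} contains elementary
inequalities and the first estimate in (\ref{two}). In Section~\ref{s4} we
prove the second estimate and the main result, Theorem~\ref{main}. Two
consequences are noted in Section~\ref{s5}.

\section{The stationary problem on the hybrid domain\label{s2}}

The facts in this section are essentially known, cf.\ \cite[Sect.~2]{BCN2}. We
prove them in the form we need, with a bound independent of $h$.

\subsection{The Green formula\label{s21}}

Let $v$ and $w$ belong to the domain of $\Ah$, with coefficients $b_{j}^{v}$
and $b_{j}^{w}$ in (\ref{dom}). Apply the Green formula to $v_{0},w_{0}$
outside the discs $\{r_{j}<s\}$. The $j$th circle contributes
\[
\int_{r_{j}=s}(w_{0}\,\partial_{r_{j}}v_{0}-v_{0}\,\partial_{r_{j}}w_{0})
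\ \longrightarrow\ b_{j}^{w}\,\widehat{v}_{0}(P^{j})
-b_{j}^{v}\,\widehat{w}_{0}(P^{j})\qquad\text{as }s\to0.
\]
Indeed, the products of two singular terms cancel, and the flux of a function
in $H^{2}(\omega_{0})$ through the circle is $O(s)$. By (\ref{flux}),
integration by parts on $I_{j}$ contributes
$b_{j}^{v}w_{j}(0)-b_{j}^{w}v_{j}(0)$. Adding these terms and using
(\ref{cont}), we find
\[
(\Ah v,w)_{\LL}-(v,\Ah w)_{\LL}
=\sj\bigl(b_{j}^{v}S_{j}^{h}b_{j}^{w}-b_{j}^{w}S_{j}^{h}b_{j}^{v}\bigr)=0.
\]
Thus $\Ah$ is symmetric.

\subsection{The inverse operator}

\begin{proposition}
\label{inv}The operator $\Ah$ has a compact self-adjoint inverse $K$ in $\LL$.
For $f\in\LL$, the vector $v=Kf$ and its coefficients $b=(b_{1},\dots,b_{J})$
satisfy
\begin{equation}
|b|+\|\nabla\widehat{v}_{0}\|_{H^{1}(\omega_{0})}
+\sj\|v_{j}\|_{H^{2}(I_{j})}\leq c\|f\|_{\LL}. \label{apr}
\end{equation}
\end{proposition}

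\textbf{Proof.} Write $[\Delta,\chi_{j}]=2\nabla\chi_{j}\cdot\nabla+
(\Delta\chi_{j})$. The smooth function $\psi_{j}=[\Delta,\chi_{j}]\Phi_{j}$ has
integral one, because $\psi_{j}-\delta_{P^{j}}$ is the Laplacian of the
compactly supported function $\chi_{j}\Phi_{j}$. Solving $\Ah v=f$ means
satisfying (\ref{cont}) and
\begin{gather}
-\Delta\widehat{v}_{0}=f_{0}+\sj b_{j}\psi_{j}\ \text{ in }\omega_{0},\qquad
\partial_{\nu}\widehat{v}_{0}=0\ \text{ on }\partial\omega_{0}, \label{neu}\\
-\gamma_{j}v_{j}''=\rho_{j}f_{j}\ \text{ in }I_{j},\qquad v_{j}(l_{j})=0,\qquad
\gamma_{j}|\omega_{j}|v_{j}'(0)=b_{j}. \label{ode}
\end{gather}
For arbitrary $f$ and $b$, let $v_{j}$ solve (\ref{ode}). Let $v_{0}^{\perp}$
be the solution of mean zero of (\ref{neu}), after the mean has been subtracted
from the right-hand side. These functions are linear in $(f,b)$, do not depend
on $h$, and have $H^{2}$-norms at most $c(\|f\|_{\LL}+|b|)$.

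Put $\mathbf{e}=(1,\dots,1)\in\R^{J}$. Problem (\ref{neu}) is solvable exactly
when $\mathbf{e}\cdot b=-\int_{\omega_{0}}f_{0}\,dy$, and its solutions are
then $\widehat{v}_{0}=v_{0}^{\perp}+t$, $t\in\R$. Together with (\ref{cont}),
this gives a square linear system for $(b,t)$:
\begin{equation}
\frac{|\ln h|}{2\pi}\,b+Qb+t\mathbf{e}=Ff,\qquad
\mathbf{e}\cdot b=-\int_{\omega_{0}}f_{0}\,dy. \label{sys}
\end{equation}
The matrix $Q$ and the bounded operator $F:\LL\to\R^{J}$ do not depend on $h$.

Let $(b,t)$ be a solution, and write $b=\beta\mathbf{e}+b^{\perp}$ with
$\mathbf{e}\cdot b^{\perp}=0$. The second equation gives
$|\beta|\leq c\|f\|_{\LL}$. The scalar product of the first one with
$b^{\perp}$ gives $|\ln h|\,|b^{\perp}|\leq c(|b|+\|f\|_{\LL})$. Hence, for
small $h$, we have $|b|\leq c\|f\|_{\LL}$, and then
$|t|\leq c|\ln h|\,\|f\|_{\LL}$. In particular the homogeneous system has only
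the zero solution, so (\ref{sys}) is uniquely solvable. Estimate (\ref{apr})
follows because its left-hand side does not involve $t$. The inverse $K$ is
compact by the Rellich theorem and symmetric by Section~\ref{s21}.
$\blacksquare$

\medskip

So $\Ah$ is self-adjoint with discrete spectrum. It has infinitely many
positive eigenvalues, since $(\Ah v,v)_{\LL}>0$ for $v=(0,v_{1},0,\dots,0)$
with any non-zero $v_{1}\in C_{c}^{\infty}(I_{1})$. We list them with
multiplicity as $0<\mu_{1}^{h}\leq\mu_{2}^{h}\leq\dots$ The positive
eigenvalues of $K$ are the numbers $1/\mu_{n}^{h}$.

\section{Auxiliary estimates\label{s3}}

\subsection{Inequalities in small discs}

Fix $R$ such that every $\overline{\omega}_{j}$ lies in the disc
$\{|\eta|<R\}$, and put $B_{j}=\{r_{j}<2Rh\}$. We assume $2Rh_{0}\leq R_{0}$.
The next lemma and its proof are standard, cf.\ \cite[Sect.~3]{BoEx}.

\begin{lemma}
\label{disc}For $g\in H^{1}(\omega_{0})$ and $g\in H^{2}(\omega_{0})$,
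respectively,
\begin{align}
\|g\|_{B_{j}}&\leq ch|\ln h|^{1/2}\|g\|_{H^{1}(\omega_{0})}, \label{d1}\\
\|g-g(P^{j})\|_{B_{j}}&\leq ch^{2}|\ln h|^{1/2}\|\nabla g\|_{H^{1}(\omega_{0})}.
\label{d2}
\end{align}
\end{lemma}

\textbf{Proof.} We may take $g$ smooth. In polar coordinates centered at
$P^{j}$, the Cauchy--Schwarz inequality gives, for $r\leq R_{0}$,
\[
|g(r,\varphi)|^{2}
=\Bigl|\int_{r}^{2R_{0}}\partial_{s}(\chi_{j}g)(s,\varphi)\,ds\Bigr|^{2}
\leq\ln\frac{2R_{0}}{r}\int_{0}^{2R_{0}}
|\partial_{s}(\chi_{j}g)(s,\varphi)|^{2}s\,ds.
\]
Integration over $B_{j}$ proves (\ref{d1}). On the fixed disc
$B=\{|\eta|<2R\}$, the Sobolev and Poincar\'{e} inequalities give
$\|G-G(0)\|_{B}\leq c\|\nabla G\|_{H^{1}(B)}$ for $G\in H^{2}(B)$. By scaling,
\[
\|g-g(P^{j})\|_{B_{j}}\leq ch\|\nabla g\|_{B_{j}}+ch^{2}\|\nabla^{2}g\|_{B_{j}}.
\]
Applying (\ref{d1}) to $\nabla g$, we get (\ref{d2}). $\blacksquare$

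\subsection{The equilibrium potential}

We use one classical fact of potential theory, see \cite[Ch.~3, 4]{Ran}. The
equilibrium measure $\sigma_{j}$ of $\overline{\omega}_{j}$ is a probability
measure on $\partial\omega_{j}$. It has a smooth density with respect to arc
length, as $\partial\omega_{j}$ is smooth, and
\begin{equation}
\int\ln|\eta-\eta'|\,d\sigma_{j}(\eta')=\ln c_{\log}(\omega_{j})\qquad
\text{for }\eta\in\overline{\omega}_{j}. \label{frost}
\end{equation}
Let $\sigma_{j}^{h}$ be the image of $\sigma_{j}$ under
$\eta\mapsto P^{j}+h\eta$. The single layer potential
\[
\Phi_{j}^{h}(y)=-\frac{1}{2\pi}\int\ln|y-y'|\,d\sigma_{j}^{h}(y')
\]
belongs to $H^{1}(\omega_{0})$ and satisfies
\begin{equation}
-\Delta\Phi_{j}^{h}=\sigma_{j}^{h},\qquad
\Phi_{j}^{h}=S_{j}^{h}\ \text{ on }\omega_{j}^{h}. \label{pot}
\end{equation}
The difference
\[
\Phi_{j}^{h}(y)-\Phi_{j}(y)
=-\frac{1}{2\pi}\int\ln\frac{|\eta^{j}-\eta'|}{|\eta^{j}|}\,d\sigma_{j}(\eta')
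\]
is a fixed, locally square integrable function of $\eta^{j}$, so its norm in
$L^{2}(B_{j})$ is $O(h)$. Outside $B_{j}$ the mean value theorem gives
\begin{equation}
|\Phi_{j}^{h}-\Phi_{j}|+r_{j}|\nabla(\Phi_{j}^{h}-\Phi_{j})|\leq ch/r_{j}.
\label{far}
\end{equation}
Consequently,
\begin{equation}
\|\Phi_{j}^{h}-\Phi_{j}\|_{\omega_{0}}\leq ch|\ln h|^{1/2}. \label{potL2}
\end{equation}

\subsection{The averaging operator}

For $w\in\HH$ define
$Mw=(\overline{w}_{0},\overline{w}_{1},\dots,\overline{w}_{J})$ by
\[
\overline{w}_{0}(y)=\frac{1}{h}\int_{0}^{h}w(y,z)\,dz,\quad y\in\omega_{0},
\qquad
\overline{w}_{j}(z)=\frac{1}{h^{2}|\omega_{j}|}\int_{\omega_{j}^{h}}w(y,z)\,dy,
\quad z\in I_{j}.
\]
Then $\overline{w}_{0}\in H^{1}(\omega_{0})$,
$\overline{w}_{j}\in H^{1}(I_{j})$ and $\overline{w}_{j}(l_{j})=0$. The
mismatch between these means at the $j$th socket is measured by
\[
d_{j}(w)=\int\overline{w}_{0}\,d\sigma_{j}^{h}-\overline{w}_{j}(0).
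\]

\begin{lemma}
\label{aver}The operator $M:\HH\to\LL$ is compact, and for all $w\in\HH$
\begin{gather}
\|\nabla\overline{w}_{0}\|_{\omega_{0}}\leq\|w\|_{\HH},\qquad
\|Mw\|_{\LL}\leq c|\ln h|^{1/2}\|w\|_{\HH}, \label{M1}\\
\bigl|m(w,w)-\|Mw\|_{\LL}^{2}\bigr|\leq ch^{2}\|w\|_{\HH}^{2}, \label{M2}\\
|d_{j}(w)|\leq ch^{1/2}\|w\|_{\HH}. \label{M3}
\end{gather}
\end{lemma}

\textbf{Proof.} Let $\|w\|_{\HH}=1$. Since $h^{-2}\gamma_{j}\geq h^{-1}$ for
small $h$, the definition of $a$ gives
\begin{equation}
\|\nabla w\|_{\Omega_{0}}^{2}\leq h,\qquad
\|\nabla w\|_{\Omega_{j}}^{2}\leq ch^{2}. \label{en}
\end{equation}
Hence $\|\nabla\overline{w}_{0}\|_{\omega_{0}}\leq1$ and
$\|\overline{w}_{j}\|_{H^{1}(I_{j})}\leq c$. In the rod, the Dirichlet
condition implies
$|w(y,z)|^{2}\leq l_{j}\int_{I_{j}}|\partial_{z}w(y,s)|^{2}ds$, so that
\begin{equation}
\|\overline{w}_{0}\|_{\omega_{j}^{h}}^{2}
\leq l_{j}\|\partial_{z}w\|_{\Omega_{j}}^{2}\leq ch^{2}. \label{sock}
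\end{equation}
Let $t$ be the mean of $\overline{w}_{0}$ over $\omega_{0}$. By the
Poincar\'{e} inequality, $\|\overline{w}_{0}-t\|_{H^{1}(\omega_{0})}\leq c$.
By (\ref{sock}) and (\ref{d1}),
\[
h|\omega_{1}|^{1/2}|t|\leq\|\overline{w}_{0}\|_{\omega_{1}^{h}}
+\|\overline{w}_{0}-t\|_{B_{1}}\leq ch|\ln h|^{1/2}.
\]
Thus all components of $Mw$ have $H^{1}$-norms at most $c|\ln h|^{1/2}$. This
proves (\ref{M1}) and the compactness of $M$.

On each cross-section, $w$ minus its mean is orthogonal to constants. Therefore
\[
m(w,w)-\|Mw\|_{\LL}^{2}=h^{-1}\|w-\overline{w}_{0}\|_{\Omega_{\bullet}}^{2}
+h^{-2}\sj\rho_{j}\|w-\overline{w}_{j}\|_{\Omega_{j}}^{2}
-\sj\|\overline{w}_{0}\|_{\omega_{j}^{h}}^{2}.
\]
The first two terms on the right are $O(h^{2})$ by (\ref{en}) and the
Poincar\'{e} inequalities on $(0,h)$ and $\omega_{j}^{h}$. The last one is
$O(h^{2})$ by (\ref{sock}). This proves (\ref{M2}).

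Finally, put $W(\eta,\zeta)=w(P^{j}+h\eta,h\zeta)$ on the fixed cylinder
$\Theta_{j}=\omega_{j}\times(0,1)$. Then
\[
d_{j}(w)=\int_{0}^{1}\!\int W(\eta,\zeta)\,d\sigma_{j}(\eta)\,d\zeta
-\frac{1}{|\omega_{j}|}\int_{\omega_{j}}W(\eta,0)\,d\eta.
\]
By the trace theorem this is a bounded functional of $W\in H^{1}(\Theta_{j})$.
It does not depend on $h$ and vanishes on constants. The Poincar\'{e}
inequality and (\ref{en}) now give
\[
|d_{j}(w)|^{2}\leq c\|\nabla W\|_{\Theta_{j}}^{2}
\leq ch^{-1}\|\nabla w\|_{\Omega_{j}}^{2}\leq ch.\qquad\blacksquare
\]

The adjoint $M^{\ast}:\LL\to\HH$ is defined by $a(M^{\ast}f,w)=(f,Mw)_{\LL}$.
The quadratic form of the self-adjoint operator $T-M^{\ast}M$ in $\HH$ is
$m(w,w)-\|Mw\|_{\LL}^{2}$. So (\ref{M2}) is the first estimate in (\ref{two}).

\section{Justification of the model\label{s4}}

\subsection{The test function}

Fix $f\in\LL$ with $\|f\|_{\LL}=1$ and let $v=Kf$. By (\ref{apr}) and
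Lemma~\ref{disc},
\begin{equation}
|b_{j}|+\max|v_{j}'|\leq c,\qquad
\|\nabla\widehat{v}_{0}\|_{B_{j}}
+h^{-1}\|\widehat{v}_{0}-\widehat{v}_{0}(P^{j})\|_{B_{j}}
\leq ch|\ln h|^{1/2}. \label{vb}
\end{equation}
To turn $v$ into an element of $\HH$, we replace each logarithm by the
equilibrium potential and make a small correction near the sockets. Fix a
smooth function $\theta$ supported in $\{|\eta|<2R\}$ and equal to one for
$|\eta|\leq R$. Put
\begin{align*}
V(y)&=\widehat{v}_{0}(y)+\sj b_{j}\chi_{j}(y)\Phi_{j}^{h}(y),\\
Z(y,z)&=\sj\theta(\eta^{j})
\bigl(v_{j}(z)-v_{j}(0)-\widehat{v}_{0}(y)+\widehat{v}_{0}(P^{j})\bigr),
\end{align*}
and define
\begin{equation}
U=V+Z\ \text{ in }\Omega_{0},\qquad U=v_{j}(z)\ \text{ in }\Omega_{j}.
\label{U}
\end{equation}
In the $j$th socket, (\ref{pot}) and the point condition (\ref{cont}) give
\[
V+Z=S_{j}^{h}b_{j}+\widehat{v}_{0}(P^{j})-v_{j}(0)+v_{j}(z)=v_{j}(z).
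\]
The two definitions in (\ref{U}) thus agree on the overlaps, and $U\in\HH$.

We have $|v_{j}(z)-v_{j}(0)|\leq ch$ for $z\in(0,h)$. Also, the area of $B_{j}$
is $O(h^{2})$ and the gradient of $\theta(\eta^{j})$ is $O(h^{-1})$. Therefore
(\ref{vb}) yields
\begin{equation}
h^{-1/2}\bigl(\|\nabla Z\|_{\Omega_{0}}+h^{-1}\|Z\|_{\Omega_{0}}\bigr)
\leq ch|\ln h|^{1/2}. \label{Z}
\end{equation}
The rod components of $MU-v$ vanish. Its plate component is
$\sj b_{j}\chi_{j}(\Phi_{j}^{h}-\Phi_{j})+h^{-1}\int_{0}^{h}Z\,dz$. By
(\ref{potL2}) and (\ref{Z}),
\begin{equation}
\|MU-v\|_{\LL}\leq ch|\ln h|^{1/2}. \label{MU}
\end{equation}
Since $U=v_{j}(z)$ in the socket, we also have
\begin{equation}
|d_{j}(U)|=\Bigl|\frac{1}{h}\int_{0}^{h}\bigl(v_{j}(z)-v_{j}(0)\bigr)dz\Bigr|
\leq ch. \label{dU}
\end{equation}

\subsection{The discrepancy}

\begin{lemma}
\label{res}The functional $\mathcal{R}(w)=a(U,w)-(f,Mw)_{\LL}$ satisfies
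\begin{equation}
|\mathcal{R}(w)|\leq c\sj|d_{j}(w)|+ch|\ln h|^{1/2}\|w\|_{\HH}\qquad
\forall w\in\HH. \label{R}
\end{equation}
\end{lemma}

\textbf{Proof.} The function $V$ depends only on $y$, and $v_{j}$ only on $z$.
Moreover, $\nabla V=\nabla\widehat{v}_{0}$ on $\omega_{j}^{h}$ by (\ref{pot}).
Hence
\begin{align*}
a(U,w)={}&(\nabla V,\nabla\overline{w}_{0})_{\omega_{0}}
+\sj\gamma_{j}|\omega_{j}|(v_{j}',\overline{w}_{j}')_{I_{j}}\\
&-\sj(\nabla\widehat{v}_{0},\nabla\overline{w}_{0})_{\omega_{j}^{h}}
+h^{-1}(\nabla Z,\nabla w)_{\Omega_{\bullet}}.
\end{align*}
By (\ref{neu}) and (\ref{pot}), $V$ satisfies the Neumann condition on
$\partial\omega_{0}$ and the equation
\[
-\Delta V=f_{0}+g+\sj b_{j}\sigma_{j}^{h},\qquad
g=\sj b_{j}[\Delta,\chi_{j}](\Phi_{j}-\Phi_{j}^{h}).
\]
The coefficients of $[\Delta,\chi_{j}]$ vanish for $r_{j}<R_{0}$, so
$|g|\leq ch$ by (\ref{far}). We test this equation with $\overline{w}_{0}$ and
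problem (\ref{ode}) with $\overline{w}_{j}$:
\begin{align*}
(\nabla V,\nabla\overline{w}_{0})_{\omega_{0}}
&=(f_{0}+g,\overline{w}_{0})_{\omega_{0}}
+\sj b_{j}\int\overline{w}_{0}\,d\sigma_{j}^{h},\\
\gamma_{j}|\omega_{j}|(v_{j}',\overline{w}_{j}')_{I_{j}}
&=\rho_{j}|\omega_{j}|(f_{j},\overline{w}_{j})_{I_{j}}-b_{j}\overline{w}_{j}(0).
\end{align*}
Substitution gives the identity
\[
\mathcal{R}(w)=\sj b_{j}d_{j}(w)+(g,\overline{w}_{0})_{\omega_{0}}
-\sj(\nabla\widehat{v}_{0},\nabla\overline{w}_{0})_{\omega_{j}^{h}}
+h^{-1}(\nabla Z,\nabla w)_{\Omega_{\bullet}}.
\]
In the first term $|b_{j}|\leq c$. Each of the other three is bounded by
$ch|\ln h|^{1/2}\|w\|_{\HH}$. For the second term this follows from
$|g|\leq ch$ and (\ref{M1}), for the third from (\ref{vb}) and (\ref{M1}), and
for the fourth from (\ref{Z}) and the definition of $a$. $\blacksquare$

\begin{proposition}
\label{second}In the space $\LL$ we have $\|K-MM^{\ast}\|\leq ch|\ln h|$.
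\end{proposition}

\textbf{Proof.} Put $u=M^{\ast}f$, so that $\mathcal{R}(w)=a(U-u,w)$. From
(\ref{R}) and (\ref{M3}), and then from (\ref{M1}), we get
\[
\|U-u\|_{\HH}\leq ch^{1/2},\qquad
\|U\|_{\HH}\leq\|M\|+ch^{1/2}\leq c|\ln h|^{1/2}.
\]
Taking $w=U$ in (\ref{R}) and using (\ref{dU}), we obtain
$|\mathcal{R}(U)|\leq ch|\ln h|$. As in the Ritz method, the error $U-u$
enters the energy quadratically:
\[
a(u,u)=a(u,U)+\|U-u\|_{\HH}^{2}-a(U-u,U).
\]
Here $a(u,u)=(MM^{\ast}f,f)_{\LL}$ and $a(u,U)=(f,MU)_{\LL}$. Subtracting
$(Kf,f)_{\LL}=(f,v)_{\LL}$ gives
\[
((MM^{\ast}-K)f,f)_{\LL}=(f,MU-v)_{\LL}+\|U-u\|_{\HH}^{2}-\mathcal{R}(U).
\]
By (\ref{MU}) and the bounds above, the right-hand side is at most
$ch|\ln h|$ in absolute value. Since $f$ is an arbitrary unit vector and
$MM^{\ast}-K$ is self-adjoint, the assertion follows. $\blacksquare$

\subsection{Theorem on the eigenvalues}

\begin{theorem}
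\label{main}There are positive $h_{0}$, $c_{0}$ and $C$ such that, for
$h\in(0,h_{0}]$, the eigenvalues $\lambda^{n}(h)$ of problem (\ref{P}) and the
positive eigenvalues $\mu_{n}^{h}$ of $\Ah$ satisfy
\begin{align}
\Bigl|\frac{1}{\lambda^{n}(h)}-\frac{1}{\mu_{n}^{h}}\Bigr|&\leq Ch|\ln h|
&&\text{for all }n\geq1, \label{T1}\\
|\lambda^{n}(h)-\mu_{n}^{h}|&\leq Cn^{2}h|\ln h|
&&\text{whenever }nh|\ln h|\leq c_{0}. \label{T2}
\end{align}
In particular, for every $N$ there are positive $h(N)$ and $c(N)$ for which
(\ref{old}) holds.
\end{theorem}

\textbf{Proof.} For a compact self-adjoint operator $X$ in an
infinite-dimensional Hilbert space, put
\[
\tau_{n}(X)=\sup_{\dim E=n}\ \min_{\phi\in E,\ \|\phi\|=1}(X\phi,\phi).
\]
By the max-min principle \cite[Ch.~9]{BiSo}, $\tau_{n}(X)$ is the $n$th largest
positive eigenvalue of $X$, counted with multiplicity, or zero if there are
fewer than $n$ of them. The definition gives Weyl's inequality
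$|\tau_{n}(X)-\tau_{n}(Y)|\leq\|X-Y\|$. In our case
\[
\tau_{n}(T)=\frac{1}{\lambda^{n}(h)},\qquad
\tau_{n}(K)=\frac{1}{\mu_{n}^{h}},\qquad
\tau_{n}(M^{\ast}M)=\tau_{n}(MM^{\ast}).
\]
The last equality holds because, for $\tau>0$, the operator $M$ maps
$\ker(M^{\ast}M-\tau)$ bijectively onto $\ker(MM^{\ast}-\tau)$, with inverse
$\tau^{-1}M^{\ast}$. Therefore
\[
\Bigl|\frac{1}{\lambda^{n}(h)}-\frac{1}{\mu_{n}^{h}}\Bigr|
\leq\|T-M^{\ast}M\|+\|MM^{\ast}-K\|\leq c_{1}h|\ln h|
\]
by (\ref{M2}) and Proposition~\ref{second}. This is (\ref{T1}).

Fix a square $\Pi$ whose closure lies in
$\omega_{0}\setminus\{P^{1},\dots,P^{J}\}$. For small $h$, a function in
$H_{0}^{1}(\Pi)$, taken constant in $z\in(0,h)$ and extended by zero, belongs
to $\HH$ and keeps its Rayleigh quotient. So $\lambda^{n}(h)$ does not exceed
the $n$th Dirichlet eigenvalue of $\Pi$, and
\begin{equation}
\lambda^{n}(h)\leq c_{2}n. \label{up}
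\end{equation}
Put $c_{0}=(2c_{1}c_{2})^{-1}$. If $nh|\ln h|\leq c_{0}$, then
$c_{1}h|\ln h|\leq1/(2\lambda^{n}(h))$, whence
$\mu_{n}^{h}\leq2\lambda^{n}(h)$. It follows that
\[
|\lambda^{n}(h)-\mu_{n}^{h}|\leq\lambda^{n}(h)\,\mu_{n}^{h}\,c_{1}h|\ln h|
\leq2c_{1}c_{2}^{2}\,n^{2}h|\ln h|,
\]
which is (\ref{T2}).

Given $N$, choose $h(N)\leq h_{0}$ so that $Nh|\ln h|\leq c_{0}$ for
$h<h(N)$. Since $h|\ln h|\leq h^{1/2}|\ln h|^{3}$ for $h\leq1/e$, estimate
(\ref{old}) holds with $c(N)=CN^{2}$. $\blacksquare$

\section{Final remarks\label{s5}}

\subsection{The mid-frequency range}

By (\ref{T2}), the absolute error of the model tends to zero as long as
$n=o((h|\ln h|)^{-1/2})$. By (\ref{T1}) and (\ref{up}),
\[
\Bigl|\frac{\lambda^{n}(h)}{\mu_{n}^{h}}-1\Bigr|\leq cnh|\ln h|,
\]
so the relative error tends to zero in the wider range
$n=o((h|\ln h|)^{-1})$. We do not claim that these ranges or the logarithmic
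factor in Theorem~\ref{main} are optimal.

\subsection{The parasitic eigenvalues}

Negative eigenvalues of $\Ah$ do not affect the numbers $\tau_{n}(K)$, which is
why the proof never had to locate them. It nevertheless shows that they are far
from the origin. Since $MM^{\ast}\geq0$, Proposition~\ref{second} gives
$K\geq-ch|\ln h|$. Hence every negative eigenvalue $\mu$ of $\Ah$ satisfies
$\mu\leq-(ch|\ln h|)^{-1}$. The finer analysis in \cite[Sect.~3.4]{BCN2} finds
them to be of order $h^{-2}$.

\end{document}
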